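\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Oms}{\overline{\Omega}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\xs}{\overline{x}}
\newcommand{\ys}{\overline{y}}
\newcommand{\qs}{\overline{q}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}^+}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\title[Gradient regularity for singular fully nonlinear operators]{Gradient regularity for singular fully nonlinear operators with H\"older dependence on the gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

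\begin{abstract}
We prove that viscosity solutions of singular or degenerate fully nonlinear elliptic equations are of class $C^{1,\beta}$, in the interior and up to the boundary under the Neumann condition, as soon as the operator is continuous in $x$ and H\"older continuous with exponent $1/2$ in the gradient. In particular, the gradient estimate of Ladyzhenskaya and Ural'tseva holds for quasilinear equations with $C^{1/2}$ coefficients. We also show that differentiability fails for $C^{1/3}$ coefficients in every dimension $N\geq4$. The proof rests on a strong maximum principle for the Lipschitz constant.
\end{abstract}

\keywords{Fully nonlinear operators, Neumann problem, H\"older gradient estimates, Maximum Principle, viscosity solutions.}

\maketitle

\section{Introduction}
This paper is concerned with the continuity of the gradient of viscosity solutions of
\begin{equation}\label{problem}
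\begin{cases}
F(x,Du,D^2u)+b(x)\cdot Du|Du|^\al+c(x)|u|^{\al}u= g(x) & \text{in}\quad\Om\\
\langle Du,n(x)\rangle=0 & \text{on}\quad\partial\Om.
\end{cases}
\end{equation}
Here $\Om\subset\R^N$ is a bounded $C^2$ domain with outer unit normal $n$, $\al>-1$, and $b,c,g$ are bounded. Write $S(N)$ for the symmetric $N\times N$ matrices and $\|X\|$ for the operator norm. The function $F(x,p,X)$ is defined for $x\in\Oms$, $p\neq0$, $X\in S(N)$, and is subject to three conditions.
\begin{itemize}
\item[(H1)] $F(x,p,0)=0$, and for some $A\geq a>0$ and all $Y\geq0$
$$a|p|^\al\tr Y\leq F(x,p,X+Y)-F(x,p,X)\leq A|p|^\al\tr Y.$$
\item[(H2)] For some modulus of continuity $\omega$
$$|F(x,p,X)-F(y,p,X)|\leq\omega(|x-y|)|p|^\al\|X\|.$$
\item[(H3)] For some $C_1>0$, $\nu\in(0,1]$ and all $|p_0|\leq|p|/2$
$$|F(x,p+p_0,X)-F(x,p,X)|\leq C_1|p|^{\al-\nu}|p_0|^\nu\|X\|.$$
\end{itemize}
We assume neither convexity nor homogeneity. Examples are the $p$-Laplacian, its normalized version, and Isaacs operators whose coefficients depend on the direction of the gradient,
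$$F(x,Du,D^2u)=|Du|^\al\inf_\sigma\sup_\tau\tr\Big(A^{\sigma\tau}\Big(x,\frac{Du}{|Du|}\Big)D^2u\Big).$$

Birindelli and Demengel \cite{bd1} developed a theory of principal eigenvalues for operators of this kind under the Dirichlet condition, and Patrizi \cite{p} did so for \eqref{problem}. The basic estimate of \cite{p} is that solutions are Lipschitz continuous when $\nu>\frac12$ and $\omega(t)=Ct^\theta$ with $\theta>\frac12$. It is natural to ask whether they are in fact continuously differentiable.

The answer is known to be positive for particular operators. If the second order part is $|Du|^\al\widetilde F(D^2u)$, then $C^{1,\beta}$ estimates are due to Birindelli and Demengel \cite{bd2} for $\al\leq0$ and to Imbert and Silvestre \cite{is} for $\al>0$. Boundary versions are in \cite{bd3} for the Dirichlet condition, and in Milakis and Silvestre \cite{ms}, Banerjee and Verma \cite{bv} and Ricarte \cite{r} for the Neumann condition. The normalized $p$-Laplacian and its products with powers of $|Du|$ are treated in \cite{apr,ar,ijs}. In all these cases the operator depends smoothly on the direction of $Du$, or not at all.

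The question is not settled by the classical theory even for the nonsingular quasilinear equation
\begin{equation}\label{quasi}
a_{ij}(Du)u_{ij}=0.
\end{equation}
In the plane Nirenberg's estimate \cite{n} requires no regularity of the coefficients. In higher dimensions no such estimate exists, as Safonov \cite{s} showed. There the H\"older gradient estimate of Ladyzhenskaya and Ural'tseva (\cite{lu}, see also \cite[Chapter 13]{gt}) is obtained by differentiating the equation, and it uses a bound on the derivatives of $a_{ij}$. Caffarelli \cite{c} and Trudinger \cite{t} proved $C^{1,\beta}$ estimates for fully nonlinear equations with little regularity in $x$. To our knowledge, however, the available estimates require the second order part to be Lipschitz continuous in the gradient.

Our main result, Theorem \ref{main}, is that under (H1)--(H3)
$$\nu\geq\tfrac12\quad\Longrightarrow\quad u\in C^{1,\beta}(\Oms)$$
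for every solution of \eqref{problem}, together with the corresponding interior estimate. This covers the whole class of \cite{p}, and it replaces H\"older continuity in $x$ by mere continuity. It also gives classical solutions of the Dirichlet problem for \eqref{quasi} when $a_{ij}\in C^{1/2}$.

Our second result, Theorem \ref{example}, is that some restriction on $\nu$ is necessary. For $\nu=\frac13$ and $N\geq4$ we exhibit a uniformly elliptic equation of the form \eqref{quasi} with a Lipschitz solution that is not differentiable. So continuity of the coefficients does not imply continuity of the gradient, and neither does H\"older continuity. We do not know what happens for $\frac13<\nu<\frac12$, or for $\nu<\frac12$ when $N=3$.

The proof of the main result does not differentiate the equation and does not use the Krylov--Safonov theory. A compactness argument in the spirit of \cite{is} reduces it to showing that solutions of $G(Dh,D^2h)=0$ have an affine blow-up at every point. We obtain this from a strong maximum principle for the Lipschitz constant, proved by the doubling method of Ishii and Lions \cite{il}. If the doubled function is perturbed by $\psi(x)$, the dependence on the gradient produces an error of order $|D\psi|^{2\nu}/|x-y|$. For $\nu\geq\frac12$ this is a drift term with linear growth, so Hopf's barrier applies.

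Section 2 contains the definitions and the doubling inequality used throughout. In Section 3 we prove the $C^{1,\beta}$ estimate, assuming the existence of affine blow-ups. Section 4.1 establishes the maximum principle, Section 4.2 derives the blow-ups from it, and Section 4.3 gives the example. Section 5 collects some consequences.

\section{Assumptions and definitions}
Except in Section 4.3 we assume (H1)--(H3) with $\nu\geq\frac12$. Since $|p_0|\leq|p|$ in (H3), we may take $\nu=\frac12$. We write $t^-=\max\{-t,0\}$, $\al_+=\max\{\al,0\}$ and $\MM(X)=A\tr X^+-a\tr X^-$.

\begin{de}\label{defvisc}
A function $u\in C(\Oms)$ is a \emph{viscosity subsolution} of \eqref{problem} if the following holds. Whenever $\phi\in C^2$, $u-\phi$ has a local maximum relative to $\Oms$ at $x$, and $D\phi(x)\neq0$, one has
$$F(x,D\phi(x),D^2\phi(x))+b(x)\cdot D\phi(x)|D\phi(x)|^\al+c(x)|u(x)|^\al u(x)\geq g(x),$$
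unless $x\in\partial\Om$ and $\langle D\phi(x),n(x)\rangle\leq0$. \emph{Supersolutions} are defined with minima and the opposite inequalities. A \emph{solution} is both.
\end{de}

The definition in \cite{p} has a further requirement where $u$ is locally constant, which we never use. An inequality $|G|\leq f$ in the viscosity sense means $G\geq-f$ for test functions from above and $G\leq f$ for test functions from below. The viscosity inequalities used below have continuous ingredients and are imposed under open conditions on the gradient. They therefore extend to the closed semijets $\overline J^{2,\pm}$ of \cite{cil}.

Let $\GG$ be the set of functions $G(p,X)$, $p\neq0$, such that $G(p,0)=0$ and
\begin{gather}
a\tr Y\leq G(p,X+Y)-G(p,X)\leq A\tr Y\quad\text{for }Y\geq0,\label{ell}\\
|G(p+p_0,X)-G(p,X)|\leq\Lambda\Big(\frac{|p_0|}{|p|}\Big)^{1/2}\|X\|\quad\text{for }|p_0|\leq\frac{|p|}2.\label{hol}
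\end{gather}
By (H1) and (H3) we can fix $\Lambda=\Lambda(N,\al,A,C_1)$ so that $|p|^{-\al}F(x,p,X)$ belongs to $\GG$ for every $x$. The set $\GG$ is compact for locally uniform convergence. It is invariant under rotations and under $G\mapsto s^{-1}G(tp,sX)$ for $s,t\neq0$. Constants depending only on $N,\al,a,A,\Lambda$ are called \emph{universal}.

We denote by $H$ either $\R^N$ or the closed half-space $\{x_N\geq0\}$, and we put $B_r^H=B_r\cap H$. A vector $q$ is \emph{tangential} if $\pm q\in H$.

\begin{de}
Let $G\in\GG$. A continuous function $h$ is \emph{$G$-harmonic} in $B_r^H$, or in $H$, if it solves $G(Dh,D^2h)=0$ there, with the Neumann condition on $\partial H$, in the sense of Definition \ref{defvisc}.
\end{de}

By the usual stability argument, locally uniform limits of $G_j$-harmonic functions are $G$-harmonic if $G_j\to G$.

The next lemma is a form of the inequality of Ishii and Lions \cite{il}. The quadratic matrix bound in its proof is the one of Barles and Ramaswamy \cite{br}, which is also used in \cite{p}.

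\begin{lem}\label{twopoint}
Let $v$ be continuous on a locally compact set $\mathcal O\subset\R^N$, and let $\psi_1,\psi_2\in C^2$. Suppose that
$$v(x)-v(y)-\varphi(|x-y|)-\psi_1(x)-\psi_2(y)$$
has a local maximum in $\mathcal O^2$ at $(\xs,\ys)$, where $r=|\xs-\ys|>0$. Suppose that $\varphi$ is $C^2$ near $r$, $\varphi'(r)>0$ and $r|\varphi''(r)|\leq\varphi'(r)$. Put
$$e=\frac{\xs-\ys}r,\qquad p_1=\varphi'(r)e+D\psi_1(\xs),\qquad p_2=\varphi'(r)e-D\psi_2(\ys).$$
Let $E_1,E_2:S(N)\to\R$ satisfy \eqref{ell} and $|E_1(Z)-E_2(Z)|\leq\mu\|Z\|$ for all $Z$. Assume that
$$E_1(Z)\geq-f\ \text{ if }(p_1,Z)\in\overline J^{2,+}v(\xs),\qquad E_2(Z)\leq f\ \text{ if }(p_2,Z)\in\overline J^{2,-}v(\ys).$$
Then
\begin{equation}\label{TP}
a\,\varphi''(r)^-\leq\frac{4\mu^2}{a}\frac{\varphi'(r)}r+\MM(D^2\psi_1(\xs))+\MM(D^2\psi_2(\ys))+2f.
\end{equation}
\end{lem}

\begin{proof}
Let $\zeta=\varphi'(r)/r$ and $B=\varphi''(r)\,e\otimes e+\zeta(I-e\otimes e)$, so that $\|B\|\leq\zeta$. Apply \cite[Theorem 3.2]{cil} to $v-\psi_1$ and $v+\psi_2$ with parameter $1/(4\zeta)$. We obtain $X,Y\in S(N)$ with
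$$(p_1,X+D^2\psi_1(\xs))\in\overline J^{2,+}v(\xs),\qquad(p_2,Y-D^2\psi_2(\ys))\in\overline J^{2,-}v(\ys),$$
such that $Y\leq6\zeta I$ and, for all $\xi,\eta\in\R^N$,
$$\langle X\xi,\xi\rangle-\langle Y\eta,\eta\rangle\leq\Big\langle\Big(B+\frac{B^2}{2\zeta}\Big)(\xi-\eta),\xi-\eta\Big\rangle\leq2\zeta|\xi-\eta|^2.$$
Choosing $\eta=\xi-tY\xi$ with $t=1/(8\zeta)$ gives
$$\langle(X-Y)\xi,\xi\rangle\leq(-2t+8\zeta t^2)|Y\xi|^2=-\frac{|Y\xi|^2}{8\zeta}.$$
In particular $X\leq Y$. If $\varphi''(r)<0$, the choice $\xi=-\eta=e$ gives $\langle(X-Y)e,e\rangle\leq2\varphi''(r)$. Averaging the two resulting bounds for the trace, we find
$$\tr(X-Y)\leq-\varphi''(r)^--\frac{\|Y\|^2}{16\zeta}.$$
On the other hand
\begin{align*}
-f&\leq E_1(Y)+a\tr(X-Y)+\MM(D^2\psi_1(\xs)),\\
E_1(Y)&\leq E_2(Y)+\mu\|Y\|\leq f+\MM(D^2\psi_2(\ys))+\mu\|Y\|.
\end{align*}
Since $\mu\|Y\|-a\|Y\|^2/(16\zeta)\leq4\zeta\mu^2/a$, these inequalities imply \eqref{TP}.
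\end{proof}

\section{H\"older continuity of the gradient}

\begin{thm}\label{main}
Suppose that $F$ satisfies (H1)--(H3) with $\nu\geq\frac12$ and that $b,c,g$ are bounded. There is $\beta\in(0,1)$, depending only on $N,\al,a,A,C_1$, with the following properties.
\begin{itemize}
\item[(i)] If $u$ is a bounded continuous viscosity solution of the equation in \eqref{problem} in an open set $\Om$, and $\Om'\subset\subset\Om$, then
$$\|u\|_{C^{1,\beta}(\overline{\Om'})}\leq C\big(|u|_\infty+|g|_\infty^{1/(1+\al)}\big).$$
\item[(ii)] If $\Om$ is a bounded $C^2$ domain and $u\in C(\Oms)$ is a viscosity solution of \eqref{problem}, the same estimate holds with $\Om'=\Om$. Moreover $\langle Du,n\rangle=0$ at every point of $\partial\Om$.
\end{itemize}
The constant $C$ depends only on $N,\al,a,A,C_1,\omega,|b|_\infty,|c|_\infty$ and the domains.
\end{thm}

The theorem will follow by compactness from a qualitative statement, whose proof is postponed to Section 4.2.

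\begin{prop}\label{blowup}
Let $G\in\GG$, and let $h\in C^{0,1/2}(B_R^H)$ be $G$-harmonic. Then there are a tangential vector $q$ and radii $r_j\to0$ such that
$$\osc_{B_{r_j}^H}\,(h-q\cdot x)=o(r_j).$$
\end{prop}

We first describe the problem satisfied by a solution after subtracting a linear function and rescaling. For $0<\eps<1$ and $q\in\R^N$ we consider two situations. In the \emph{interior case} $D=\R^N$ and $H=\R^N$. In the \emph{boundary case} $H$ is the half-space, $q_N=0$, and
$$D\cap B_2=\{x_N>\gamma(x')\}\cap B_2,\qquad\gamma(0)=0,\quad D\gamma(0)=0,\quad\|D^2\gamma\|\leq\eps.$$
We say that $v\in C(\overline D\cap\overline B_1)$ is an \emph{$\eps$-solution with slope $q$} if there are operators $G(x,\cdot,\cdot)\in\GG$, continuous in $x$, such that
$$|G(x,p,X)-G(y,p,X)|\leq\eps\|X\|$$
and, in the viscosity sense in $\overline D\cap B_1$,
\begin{equation}\label{epssol}
|G(x,q+Dv,D^2v)|\leq\eps(1+|Dv|)\quad\text{whenever }|q+Dv|>\eps.
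\end{equation}
At points of $\partial D$ we require \eqref{epssol} only for test functions from above with $\langle D\phi,n\rangle>\eps$, and for test functions from below with $\langle D\phi,n\rangle<-\eps$.

\begin{lem}\label{holder}
There are universal $\eps_0,L>0$ such that every $\eps$-solution with $\eps\leq\eps_0$ and $\osc v\leq1$ satisfies, whatever its slope,
$$|v(x)-v(y)|\leq16L|x-y|^{1/2}+12\eps\quad\text{for }x,y\in\overline D\cap B_{1/2}.$$
\end{lem}

\begin{proof}
The test gradients must stay away from $-q$. To ensure this we use a modulus whose derivative jumps over $|q|$. Let $s_*=4L^2/|q|^2$, with $s_*=\infty$ if $q=0$, and put
$$\varphi(s)=\min\{16L\sqrt s,\ L\sqrt s+15L\sqrt{s_*}\}.$$
The first branch is active for $s\leq s_*$, where its derivative is at least $4|q|$. The second is active for $s\geq s_*$, where its derivative is at most $|q|/4$.

Let $\delta(x)=x_N-\gamma(x')$ in the boundary case and $\delta=0$ in the interior case. Then $0\leq\delta\leq2$ in $\overline D\cap\overline B_1$. For $x\in\partial D\cap\overline B_1$ and $y\in\overline D\cap\overline B_1$ we have
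\begin{equation}\label{geom}
\langle D\delta(x),n(x)\rangle\leq-1,\qquad\langle x-y,n(x)\rangle\geq-\tfrac\eps2|x-y|^2.
\end{equation}
Fix $x_0\in\overline D\cap B_{1/2}$ and set
$$\psi_2=3\eps(2-\delta),\qquad\psi_1=16|x-x_0|^2+\psi_2.$$
It suffices to show that $v(x)-v(y)-\varphi(|x-y|)-\psi_1(x)-\psi_2(y)\leq0$ on $(\overline D\cap\overline B_1)^2$, and then to take $x=x_0$.

Suppose that this function has a positive maximum at $(\xs,\ys)$, and let $r=|\xs-\ys|$. Then $r>0$, $\varphi(r)\leq1$ and $|\xs-x_0|\leq\frac14$. Hence $r\leq L^{-2}$, and $\xs,\ys\in B_1$ for large $L$. Replacing $\varphi$ by a branch that is active at $r$ preserves the maximum. With the notation of Lemma \ref{twopoint}, and all derivatives of $\varphi$ taken at $r$,
$$\varphi'\geq\frac{L^2}2,\qquad r\varphi'\leq\frac12,\qquad\varphi''=-\frac{\varphi'}{2r},\qquad|q+\varphi'e|\geq\frac34\varphi'.$$
The first and second derivatives of $\psi_1,\psi_2$ are universally bounded. So $|p_1-p_2|\leq C$ and, for large $L$, $|q+p_i|\geq\varphi'/2>\eps$.

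If $\xs\in\partial D$, then \eqref{geom} gives $\langle p_1,n(\xs)\rangle\geq-\frac\eps4-\eps+3\eps>\eps$. If $\ys\in\partial D$, it gives $\langle p_2,n(\ys)\rangle\leq\frac\eps4-3\eps<-\eps$. Thus \eqref{epssol} is available at both points. Lemma \ref{twopoint} applies with
$$E_1=G(\xs,q+p_1,\cdot),\quad E_2=G(\ys,q+p_2,\cdot),\quad\mu=\eps+\frac CL,\quad f=C+\varphi'.$$
For $\eps_0$ small and $L$ large we have $\mu\leq a/4$, and \eqref{TP} becomes
$$\frac a4\frac{\varphi'}r\leq C(1+\varphi').$$
Since $\varphi'\geq1$ and $1/r\geq L^2$, this is false for large $L$.
\end{proof}

\begin{lem}\label{flat}
There are universal $\eps,\eta\in(0,\frac12)$ with the following property. If $v$ is an $\eps$-solution with $\osc v\leq1$, then there are $\rho\in[\eta,\frac12]$ and a tangential vector $q'$ with $|q'|\leq1/\eta$ such that
$$\osc_{D\cap B_\rho}(v-q'\cdot x)\leq\frac\rho2.$$
\end{lem}

\begin{proof}
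Otherwise, for $\eps=\eta=1/j$ there is a counterexample $v_j$, with slope $q_j$, domain $D_j$ and operators $G_j$. We may assume that $v_j(0)=0$ and that $H$ is the same for all $j$. By Lemma \ref{holder}, on $\overline D_j\cap B_{1/2}$ the function $v_j$ differs by at most $12/j$ from
$$\inf\{v_j(y)+16L|x-y|^{1/2}:\ y\in\overline D_j\cap B_{1/2}\}.$$
These functions are equi-H\"older continuous on $\R^N$. Along a subsequence they converge locally uniformly to a function $v\in C^{0,1/2}$. Passing to a further subsequence, we are in one of two cases.

\emph{Case I: $q_j\to q$ and $G_j(0,\cdot,\cdot)\to G\in\GG$.} We claim that $h=v+q\cdot x$ is $G$-harmonic in $B_{1/2}^H$. Let $v-\phi$ have a strict local maximum relative to $H$ at $\xs$, with $q+D\phi(\xs)\neq0$. If $\xs\in\partial H$, suppose also that $\langle D\phi(\xs),-e_N\rangle>0$. Then $v_j-\phi$ has local maxima relative to $\overline D_j$ at points $x_j\to\xs$. For large $j$ we have $|q_j+D\phi(x_j)|>1/j$, and $\langle D\phi(x_j),n(x_j)\rangle>1/j$ if $x_j\in\partial D_j$. So \eqref{epssol} applies, and in the limit
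$$G(q+D\phi(\xs),D^2\phi(\xs))\geq0.$$
Minima are treated in the same way. Since $q$ is tangential, the claim follows.

\emph{Case II: $|q_j|\to\infty$ and $G_j(0,q_j,\cdot)\to G(\cdot)$.} The limit belongs to $\GG$ and does not depend on $p$. By \eqref{hol}, $G_j(x_j,q_j+p_j,X_j)\to G(X)$ whenever $p_j$ is bounded and $X_j\to X$. The argument of Case I shows that $h=v$ is $G$-harmonic.

In both cases Proposition \ref{blowup}, applied to $h$, gives $\rho<\frac14$ and a tangential $q'$ such that the oscillation of $v-q'\cdot x$ in $B_\rho^H$ is at most $\rho/4$. For large $j$ the conclusion of the lemma then holds for $v_j$ with this $\rho$ and $q'$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Dividing $u$ by a constant and changing $F$ accordingly preserves (H1)--(H3). We may therefore assume $|u|_\infty\leq1$ and $|g|_\infty\leq1$. Let $G=|p|^{-\al}F$. Since $\al>-1$, in the viscosity sense
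\begin{equation}\label{ineq}
|G(x,Du,D^2u)|\leq K\big(|Du|+|Du|^{-\al_+}\big),\qquad K=2(|b|_\infty+|c|_\infty+1).
\end{equation}
This is all that we use of the equation. Take $\eps,\eta$ from Lemma \ref{flat}. Fix $\beta\in(0,1)$ with $\eta^\beta\geq\frac12$ and $\beta(1+\al_+)\leq1$, and put
$$C_*=\eta^{-2}+\frac1{\eta(1-2^{-\beta})}.$$

\textbf{Claim.} \emph{There is $r_0\in(0,1]$ with the following property. Let $M\geq1$, $0<\rho\leq r_0$ and $|\qs|\leq M$. Suppose either that $B_\rho(x_0)\subset\Om$ and $u$ is continuous on $\overline B_\rho(x_0)$, or that $x_0\in\partial\Om$ and $\qs\perp n(x_0)$. If}
$$\osc_{\Om\cap B_\rho(x_0)}(u-\qs\cdot x)\leq M\rho(\rho/r_0)^\beta,$$
\emph{then for every $r\leq\rho$ there is $q_r$ with $|q_r|\leq C_*M$, orthogonal to $n(x_0)$ in the second case, such that}
\begin{equation}\label{camp}
\osc_{\Om\cap B_r(x_0)}(u-q_r\cdot x)\leq C_*Mr(r/r_0)^\beta.
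\end{equation}

To prove the claim we construct radii $\rho_k$ and vectors $\qs_k$, starting from $\rho_0=\rho$ and $\qs_0=\qs$. With $m_k=M(\rho_k/r_0)^\beta$, they will satisfy
$$\osc_{\Om\cap B_{\rho_k}(x_0)}(u-\qs_k\cdot x)\leq m_k\rho_k,\qquad\eta\leq\frac{\rho_{k+1}}{\rho_k}\leq\frac12,\qquad|\qs_{k+1}-\qs_k|\leq\frac{m_k}\eta.$$
In the second case all $\qs_k$ will be orthogonal to $n(x_0)$, and we rotate so that $n(x_0)=-e_N$. These inequalities imply $m_k\leq2^{-k\beta}M$ and $|\qs_k|\leq C_*M$.

Given $\rho_k$ and $\qs_k$, let
\begin{gather*}
v(x)=\frac{u(x_0+\rho_kx)-\rho_k\qs_k\cdot x}{m_k\rho_k},\qquad q=\frac{\qs_k}{m_k},\\
\widetilde G(x,p,X)=\frac{\rho_k}{m_k}G\Big(x_0+\rho_kx,\ m_kp,\ \frac{m_k}{\rho_k}X\Big).
\end{gather*}
Then $\osc v\leq1$ and $\widetilde G(x,\cdot,\cdot)\in\GG$. The oscillation of $\widetilde G$ in $x$ is at most $\omega(2r_0)\|X\|$. By the choice of $\beta$,
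$$\rho_k|q|\leq C_*r_0,\qquad\rho_km_k^{-1-\al_+}\leq r_0.$$
Hence \eqref{ineq} gives, where $|q+Dv|>\eps$,
$$|\widetilde G(x,q+Dv,D^2v)|\leq Kr_0\big(C_*+|Dv|+\eps^{-\al_+}\big).$$
In the second case the rescaled boundary is a graph with $\|D^2\gamma\|\leq C_\Om r_0$, and on it $|\langle q,n\rangle|\leq C_\Om\rho_k|q|\leq C_\Om C_*r_0$.

So for $r_0$ small, independently of $M$ and $k$, the function $v$ is an $\eps$-solution with slope $q$. Let $\rho'$ and $q'$ be given by Lemma \ref{flat}, and put $\rho_{k+1}=\rho'\rho_k$ and $\qs_{k+1}=\qs_k+m_kq'$. Since $\rho'/2\leq(\rho')^{1+\beta}$, the induction continues. Taking $q_r=\qs_k$ for $\rho_{k+1}<r\leq\rho_k$ proves the claim.

For (i), apply the claim at each point of a neighborhood of $\overline{\Om'}$, with $\qs=0$ and fixed $\rho$ and $M$. For (ii), apply it first at boundary points, with $\rho=r_0$, $\qs=0$ and $M=2/r_0$. Points at distance at least $r_0/2$ from the boundary are treated as in (i). Now let $x$ be at distance $d\in(0,r_0/2)$ from $\partial\Om$, with nearest boundary point $x_0$. For $d\leq r\leq r_0/2$ we have $B_r(x)\subset B_{2r}(x_0)$, so \eqref{camp} at $x_0$ gives the same bound at $x$ up to a factor $4$. For $r<d$ we apply the claim at $x$, with $\rho=d$, $\qs=q_{2d}$ and $4C_*M$ in place of $M$.

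Thus, on every small ball centered in $\Oms$, $u$ is within $Cr^{1+\beta}$ of an affine function. By Campanato's characterization of H\"older spaces, $u\in C^{1,\beta}(\Oms)$ with the stated bound. At a boundary point $Du=\lim_{r\to0}q_r$, which is orthogonal to $n$.
\end{proof}

\section{The Maximum Principle for the Lipschitz constant}
In this section we prove Proposition \ref{blowup}, and then we show that Theorem \ref{main} fails for small $\nu$. The exponent $\frac12$ enters through the following lemma. Put $C_0=4\Lambda^2/a$.

\begin{lem}\label{model}
Let $h$ be $G$-harmonic, with $G\in\GG$. Let $\psi\in C^2$ be a nondecreasing function of $|x-x_0|$, where $x_0\in H$. Suppose that $h(x)-h(y)-\varphi(|x-y|)-\psi(x)$ has a local maximum relative to $H^2$ at $(\xs,\ys)$, that $r=|\xs-\ys|>0$, that $\varphi$ is $C^2$ near $r$, and that
$$r|\varphi''(r)|<\varphi'(r),\qquad2|D\psi(\xs)|<\varphi'(r).$$
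Then
\begin{equation}\label{key}
a\,\varphi''(r)^-\leq\MM(D^2\psi(\xs))+C_0\frac{|D\psi(\xs)|}r.
\end{equation}
\end{lem}

\begin{proof}
For $\tau>0$ put
$$\psi_1(x)=\psi(x)+|x-\xs|^4-\tau x_N,\qquad\psi_2(y)=|y-\ys|^4-\tau y_N.$$
As $\tau\to0$, the function in Lemma \ref{twopoint}, with $v=h$, has local maxima $(x_\tau,y_\tau)\to(\xs,\ys)$.

If $H$ is the half-space, then $n=-e_N$ and $\langle D\psi_i,n\rangle\geq\tau$ on $\partial H$. Moreover $\langle x-y,n\rangle\geq0$ for $x\in\partial H$ and $y\in H$. Hence $\langle p_1,n\rangle>0$ if $x_\tau\in\partial H$, and $\langle p_2,n\rangle<0$ if $y_\tau\in\partial H$. So the equation is available at both points.

For small $\tau$ we have $p_2\neq0$ and $|p_1-p_2|\leq|p_2|/2$. Apply Lemma \ref{twopoint} with $E_i=G(p_i,\cdot)$, $f=0$ and $\mu^2=\Lambda^2|p_1-p_2|/|p_2|$. As $\tau\to0$, $\mu^2$ tends to $\Lambda^2|D\psi(\xs)|/\varphi'(r)$, and \eqref{TP} becomes \eqref{key}.
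\end{proof}

\subsection{The case in which the Lipschitz constant is attained}

\begin{thm}[Strong Maximum Principle]\label{smp}
Let $G\in\GG$, and let $h$ be $G$-harmonic and $1$-Lipschitz in $H$. If $h(x)-h(y)=|x-y|$ for two distinct points, then $h(x)=h(0)+e\cdot x$ for a tangential unit vector $e$.
\end{thm}

\begin{proof}
For $\ell>0$ let $Z_\ell$ be the set of $x\in H$ for which there is $y\in H$ with
$$h(x)-h(y)=|x-y|=\ell.$$
Each $Z_\ell$ is closed. Since $H$ is convex and $h$ is $1$-Lipschitz, these sets decrease as $\ell$ increases, and $Z_\ell=\bigcap_{\ell'<\ell}Z_{\ell'}$. By assumption there are $\ell>0$ and $x_1\in Z_\ell$.

\textbf{Claim.} $Z_\ell=H$.

Suppose that $x_0\in H\setminus Z_\ell$. By compactness there are $\rho>0$ and $\ell'\in(0,\ell)$ such that $\overline B_\rho(x_0)\cap Z_{\ell'}=\emptyset$. Let $\psi(x)=-e^{-\lambda|x-x_0|^2}$. Writing $t=|x-x_0|$, for $\lambda$ large and all $t\geq\rho$ we have
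\begin{equation}\label{hopf}
\MM(D^2\psi)+\frac{C_0}{\ell'}|D\psi|\leq2\lambda e^{-\lambda t^2}\Big(NA-2a\lambda t^2+\frac{C_0t}{\ell'}\Big)<0.
\end{equation}
Put $K=(\ell-\ell')^{-2}$, and for $\eps>0$ consider on $H^2$ the function
$$\Phi_\eps(x,y)=h(x)-h(y)-|x-y|-\eps\big[K(|x-y|-\ell)^2+\psi(x)\big].$$
It takes the value $\eps c_0$ at some point, where $c_0=-\psi(x_1)>0$. Since $h$ is $1$-Lipschitz, the inequality $\Phi_\eps(x,y)\geq\eps c_0$ implies
$$-\psi(x)\geq c_0,\qquad\big||x-y|-\ell\big|<\ell-\ell',\qquad h(x)-h(y)\geq|x-y|-\eps.$$
Therefore $\Phi_\eps$ attains its maximum at a point $(x_\eps,y_\eps)$ of a compact set independent of $\eps$, and $|x_\eps-y_\eps|>\ell'$. Every limit point of $x_\eps$ as $\eps\to0$ belongs to $Z_{\ell'}$. Thus $|x_\eps-x_0|>\rho$ for small $\eps$.

For small $\eps$, Lemma \ref{model} applies with $\varphi(s)=s+\eps K(s-\ell)^2$ and with $\eps\psi$ in place of $\psi$. It gives
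$$0\leq\eps\Big(\MM(D^2\psi(x_\eps))+\frac{C_0}{\ell'}|D\psi(x_\eps)|\Big),$$
which contradicts \eqref{hopf}. The claim is proved.

The claim also applies to $-h$, which is harmonic for the operator $-G(-p,-X)\in\GG$. So from each point of $H$ we can move a distance $\ell$ within $H$ so as to increase $h$ by $\ell$, and also so as to decrease it by $\ell$. Starting from the origin we obtain points $z_k\in H$, $k\in\mathbb Z$, with
$$z_0=0,\qquad|z_{k+1}-z_k|=\ell,\qquad h(z_k)=h(0)+k\ell.$$
The Lipschitz bound forces $|z_k-z_j|=|k-j|\ell$. Hence $z_k=k\ell e$ for a unit vector $e$, and $e$ is tangential. We conclude as Crandall and Evans \cite{ce} do for infinity harmonic functions. For $x\in H$ and $k>0$,
$$k\ell-|x-k\ell e|\leq h(x)-h(0)\leq|x+k\ell e|-k\ell,$$
and both bounds tend to $e\cdot x$ as $k\to\infty$.
\end{proof}

\subsection{Existence of affine blow-ups}
To use Theorem \ref{smp} we need two facts. The first is that solutions are Lipschitz continuous. The second is that a Lipschitz constant which is almost attained at a very small scale is also almost attained at a fixed scale.

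\begin{lem}\label{lip}
Let $G\in\GG$. If $h\in C^{0,1/2}(B_1^H)$ is $G$-harmonic, then $h$ is Lipschitz continuous in $B_{1/4}^H$.
\end{lem}

\begin{proof}
Let $K>0$ be a H\"older constant for $h$, and fix $x_0\in B_{1/4}^H$. Put
$$\varphi(s)=L(2s-s^{9/8}),\qquad\psi(x)=64K|x-x_0|^2.$$
For $0<s\leq1$ we have $\varphi\geq Ls$, $\varphi'\geq\frac78L$ and $\varphi''=-\frac9{64}Ls^{-7/8}$. Suppose that $h(x)-h(y)-\varphi(|x-y|)-\psi(x)$ has a positive maximum on $(H\cap\overline B_{1/2})^2$ at $(\xs,\ys)$. Then $r=|\xs-\ys|>0$ and
$$Lr+64K|\xs-x_0|^2<Kr^{1/2}.$$
Hence $r<K^2/L^2$ and $|\xs-x_0|<r^{1/4}/8$. For large $L$ both points lie in $B_{1/2}$ and Lemma \ref{model} applies. It gives
$$\tfrac9{64}aLr^{-7/8}\leq128NAK+16C_0Kr^{-3/4}.$$
Since $r\leq1$, this is false when $L$ is a large universal multiple of $K$. So there is no positive maximum, and $h(x_0)-h(y)\leq2L|x_0-y|$ for $y\in B^H_{1/4}$.
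\end{proof}

\begin{lem}\label{scale}
There is a universal $\sigma\in(0,\frac1{16})$ with the following property. Let $G\in\GG$, $0<\eps\leq\frac14$, and let $h$ be $G$-harmonic and $1$-Lipschitz in $B_2^H$. If
$$h(x)-h(y)\leq(1-2\eps)\sigma\quad\text{for all }x,y\in B_2^H\text{ with }|x-y|=\sigma,$$
then $h$ is $(1-\eps)$-Lipschitz in $B_{\sigma/2}^H$.
\end{lem}

\begin{proof}
Fix $x_0\in B_{\sigma/2}^H$ and put
$$\varphi(s)=(1-\eps)s-\eps s^{5/4},\qquad\psi(x)=2\eps|x-x_0|^2.$$
Suppose that $h(x)-h(y)-\varphi(|x-y|)-\psi(x)$ has a positive maximum at $(\xs,\ys)$ on the set of pairs in $H^2$ with $|x|\leq1$ and $|x-y|\leq\sigma$. Let $r=|\xs-\ys|$. Then $r>0$, and $r<\sigma$ because $\varphi(\sigma)\geq(1-2\eps)\sigma$. The Lipschitz bound gives
$$2\eps|\xs-x_0|^2\leq r-\varphi(r)\leq2\eps r.$$
So $|\xs|<1$ and $|D\psi(\xs)|\leq4\eps\sqrt r<\frac14$. Moreover $\varphi'(r)>\frac12$ and $r|\varphi''(r)|<\frac12$. By Lemma \ref{model},
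$$\tfrac5{16}a\eps r^{-3/4}\leq4NA\eps+4C_0\eps r^{-1/2}.$$
The factor $\eps$ cancels, and the inequality is false for $r<\sigma$ if $\sigma$ is a small universal constant. Hence $h(x_0)-h(y)\leq(1-\eps)|x_0-y|$ whenever $|x_0-y|\leq\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{blowup}]
Let $L(r)$ be the Lipschitz constant of $h$ in $B_r^H$. By Lemma \ref{lip}, after a rescaling, it is finite for small $r$. It decreases to a limit $L_0$ as $r\to0$. If $L_0=0$ we take $q=0$.

If $L_0>0$, put
$$h_r(x)=\frac{h(rx)-h(0)}{rL(2r)}.$$
This function is $G_r$-harmonic for some $G_r\in\GG$, and it is $1$-Lipschitz in $B_2^H$. For every fixed $s>0$, its Lipschitz constant in $B_s^H$ is $L(sr)/L(2r)$, which tends to $1$. Along a sequence $r_j\to0$, the functions $h_{r_j}$ converge locally uniformly to a $1$-Lipschitz function $h_0$ on $H$, which is $G_0$-harmonic for some $G_0\in\GG$.

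Given $\eps\in(0,\frac14]$, for large $j$ the function $h_{r_j}$ is not $(1-\eps)$-Lipschitz in $B_{\sigma/2}^H$. By Lemma \ref{scale} there are $x_j,y_j\in B_2^H$ with $|x_j-y_j|=\sigma$ and
$$h_{r_j}(x_j)-h_{r_j}(y_j)>(1-2\eps)\sigma.$$
Letting $j\to\infty$ and then $\eps\to0$, we find two points with $h_0(x)-h_0(y)=|x-y|=\sigma$. By Theorem \ref{smp}, $h_0(x)=e\cdot x$ with $e$ tangential. The proposition follows with $q=L_0e$.
\end{proof}

\subsection{The case $\nu\leq\frac13$: an example}
Let $N\geq4$ and write $x=(x',x'',x''')\in\R^2\times\R^2\times\R^{N-4}$. We split vectors $p$ in the same way, and denote by $X',X'',X'''$ the diagonal blocks of a matrix $X$. Put
\begin{equation}\label{u}
\rho=\sqrt{|x'|^2+|x''|^2},\qquad u(x)=\frac{|x'|^2-|x''|^2}{\rho},
\end{equation}
with $u=0$ where $\rho=0$. Mooney \cite{m} used this function as a singular minimizer of a convex functional with degenerate convexity. We show that it also solves a uniformly elliptic quasilinear equation with H\"older continuous coefficients.

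\begin{thm}\label{example}
For every $N\geq4$ and $\al>-1$, the function \eqref{u} is a viscosity solution in $\R^N$ of an equation
$$|Du|^\al a_{ij}(Du)u_{ij}=0$$
whose operator satisfies (H1)--(H3) with $a=1$, $A=12$ and $\nu=\frac13$. The coefficients are even and homogeneous of degree zero. The function $u$ is Lipschitz continuous and is not differentiable at the origin.
\end{thm}

\begin{proof}
Where $\rho>0$, let $t=u/\rho\in[-1,1]$, so that $|x'|^2=\frac{1+t}2\rho^2$ and $|x''|^2=\frac{1-t}2\rho^2$. Differentiating, we get
$$D'u=(2-t)\frac{x'}\rho,\qquad D''u=-(2+t)\frac{x''}\rho,$$
and $x'\cdot D't=1-t^2=-x''\cdot D''t$. Hence
\begin{equation}\label{lap}
\Delta'u=\frac{4-5t+3t^2}{2\rho},\qquad\Delta''u=-\frac{4+5t+3t^2}{2\rho}.
\end{equation}
Moreover $|D'u|^2=\frac12(4-3t^2+t^3)$ and $|D''u|^2=\frac12(4-3t^2-t^3)$. Therefore
\begin{equation}\label{cube}
|D'u|^2-|D''u|^2=t^3,\qquad|Du|^2=4-3t^2\in[1,4].
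\end{equation}
So $t$ can be recovered from the gradient by taking a cube root.

The function $\kappa(t)=t(4-3t^2)^{-1/3}$ is smooth, has positive derivative, and maps $[-1,1]$ onto itself. For $p\neq0$ define
$$T(p)=\kappa^{-1}\bigg(\Big(\frac{|p'|^2-|p''|^2}{|p|^2}\Big)^{1/3}\bigg).$$
Then $T$ is even, homogeneous of degree zero, and H\"older continuous with exponent $\frac13$ on the unit sphere. By \eqref{cube}, $T(Du)=t$. With $T=T(p)$, put
\begin{equation}\label{coeff}
a_{ij}(p)X_{ij}=(4+5T+3T^2)\tr X'+(4-5T+3T^2)\tr X''+4\tr X'''.
\end{equation}
The three coefficients lie in $[1,12]$, so (H1)--(H3) hold as stated. By \eqref{lap}, the equation holds classically where $\rho>0$.

At a point where $\rho=0$, $u$ coincides with $|x'|$ along the $x'$ directions and with $-|x''|$ along the $x''$ directions. Thus $u$ is not differentiable there, and no $C^2$ function touches it from above or from below. So $u$ is a viscosity solution in $\R^N$. It is Lipschitz continuous by \eqref{cube}.
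\end{proof}

\begin{rem}\label{nonsing}{\em
The singularity of the operator at $p=0$ plays no role, since $|Du|\geq1$. By \eqref{cube} we may replace $T$ in \eqref{coeff} by the truncation of $(|p'|^2-|p''|^2)^{1/3}$ to $[-1,1]$. This gives a uniformly elliptic equation \eqref{quasi}, with $a_{ij}\in C^{1/3}_{\rm loc}(\R^N)$, which is also solved by $u$.}
\end{rem}

\section{Some consequences}
The hypotheses (F1)--(F4) of \cite{p} imply (H1)--(H3) with $\nu>\frac12$. Theorem \ref{main} therefore applies to all the solutions constructed there.

\begin{cor}
Under the assumptions of \cite{p}, every solution of the Neumann problem belongs to $C^{1,\beta}(\Oms)$ and satisfies the boundary condition in the classical sense. This holds in particular for the positive and negative principal eigenfunctions.
\end{cor}

Since $\GG$ is invariant under rescaling, we also obtain a Liouville theorem. By Theorem \ref{example} it is false for $\nu=\frac13$.

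\begin{cor}
There is a universal $\beta>0$ such that, for every $G\in\GG$, any $G$-harmonic function in $\R^N$ with $\sup_{B_R}|h|=o(R^{1+\beta})$ as $R\to\infty$ is affine.
\end{cor}

\begin{proof}
Theorem \ref{main}(i) with $\al=0$, applied to $h(Rx)$, gives
$$[Dh]_{C^{0,\beta}(B_{R/2})}\leq CR^{-1-\beta}\sup_{B_R}|h|.$$
Let $R\to\infty$.
\end{proof}

We now turn to nonsingular quasilinear equations.

\begin{thm}\label{LU}
Let $a_{ij}(x,z,p)$ and $f(x,z,p)$ be continuous, with $(a_{ij})$ symmetric and positive definite. Suppose that on compact sets
$$|a_{ij}(x,z,p)-a_{ij}(x,z,q)|\leq C|p-q|^{1/2}.$$
Then every locally Lipschitz viscosity solution of
$$a_{ij}(x,u,Du)u_{ij}=f(x,u,Du)$$
has a locally H\"older continuous gradient. The H\"older exponent and norm depend on $u$ only through its local Lipschitz norm. If $a_{ij}$ and $f$ are locally H\"older continuous in all variables, then $u\in C^2$.
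\end{thm}

\begin{proof}
Work in a ball on whose closure $u$ is $L$-Lipschitz, and let $\pi$ be the projection of $\R^N$ onto $\overline B_L$. For $|p_0|\leq|p|/2$ we have
$$|\pi(p+p_0)-\pi(p)|\leq2L\frac{|p_0|}{|p|}.$$
Hence $F(x,p,X)=a_{ij}(x,u(x),\pi(p))X_{ij}$ satisfies (H1)--(H3) with $\al=0$ and $\nu=\frac12$. A test function touching $u$ has gradient in $\overline B_L$. So $|F(x,Du,D^2u)|$ is bounded in the viscosity sense. This is an inequality of the form \eqref{ineq}, and the proof of Theorem \ref{main}(i) applies.

Under the last assumption, $u$ is then a viscosity solution of a linear equation with H\"older continuous coefficients and right-hand side. On small balls it coincides with the classical solution given by Schauder theory.
\end{proof}

By Remark \ref{nonsing}, the exponent $\frac12$ in this theorem cannot be replaced by $\frac13$ when $N\geq4$. We close with the classical existence theorem for \eqref{quasi}, with $C^{1/2}$ coefficients in place of $C^1$ ones.

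\begin{thm}
Let $\Om$ be a smooth bounded domain and let $\phi\in C^\infty(\Oms)$. Suppose that $a_{ij}\in C^{1/2}_{\rm loc}(\R^N)$ and $aI\leq(a_{ij})\leq AI$. Then \eqref{quasi} has a solution $u\in C^2(\Om)\cap C^{0,1}(\Oms)$ with $u=\phi$ on $\partial\Om$.
\end{thm}

\begin{proof}
Mollify the coefficients. By \cite[Chapters 13--15]{gt}, the mollified Dirichlet problems have classical solutions $u_k$ with $|Du_k|\leq L$, where $L$ depends only on $a$, $A$, $\Om$ and $\phi$. The mollified coefficients are bounded in $C^{1/2}(\overline B_L)$. By Theorem \ref{LU} and the interior Schauder estimates, the sequence $u_k$ is bounded in $C^{2,\gamma}(\overline{\Om'})$ for every $\Om'\subset\subset\Om$ and some $\gamma>0$. A subsequence converges, uniformly on $\Oms$ and in $C^2_{\rm loc}(\Om)$, to the desired solution.
\end{proof}

\end{document}
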